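# A Kunz Theorem for Arbitrary Local Endomorphisms via André–Quillen Homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which local endomorphisms have finite flat dimension, and which have finite CI-dimension, with no contracting or ghost hypothesis. These conditions say that the ring is regular, respectively complete intersection, over a canonical ring on which the endomorphism is invertible. We deduce answers to two questions on CI-dimension recorded by McCormick, the local form of Quillen's conjecture for endomorphisms, and a characterization of ghost endomorphisms. We also prove that high pushforwards along a polarized endomorphism generate the bounded derived category of a projective variety, in any characteristic.

## 1. Introduction

The singularities of a ring can often be read from its endomorphisms. The model is the theorem of Kunz [Ku], as extended by Rodicio [Ro].

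> *A local ring of prime characteristic is regular exactly when its Frobenius map has finite flat dimension.*

Blanco and Majadas [BM] proved the analogue for complete intersections. Versions of both results hold for contracting endomorphisms [AIM, AHIY], for $h_2$-vanishing maps [Ma], and for endomorphisms $\phi$ whose induced map $K^\phi$ on the simplicial Koszul complex is ghost [Mc]. Some hypothesis is needed for these conclusions, since every automorphism is flat. We show that automorphisms are the only obstruction.

**Theorem A.** *Let $R$ be a complete local ring and $\phi$ a local endomorphism that is bijective on the residue field. Then $R_0=\bigcap_n\phi^n(R)$ is a complete local ring on which $\phi$ is an automorphism, and the following hold.*

1. *$\phi$ has finite flat dimension if and only if $R\cong R_0[[x_1,\dots,x_c]]$ as an $R_0$-algebra.*
2. *$\phi$ has finite CI-dimension if and only if $R\cong R_0[[x_1,\dots,x_c]]/(f_1,\dots,f_r)$ as an $R_0$-algebra, where $f_1,\dots,f_r$ is a regular sequence.*

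For example, a flat endomorphism of a singular, isolated germ over $\mathbb C$ is invertible, and two complete local $\mathbb C$-algebras with residue field $\mathbb C$ that map flatly to each other are isomorphic.

The assumptions on completeness and on the residue field only simplify the statement. Theorems 5.1 and 5.2 treat every local endomorphism of every local ring, with $R_0$ replaced by a ring that we call the *core* of $\phi$. The core is a field exactly when $\phi$ is contracting.

There are two definitions of CI-dimension for $\phi$. Theorem A uses $\operatorname{CI-dim}(\phi)$, defined through Cohen factorizations. The other is the CI-dimension of the module $R_\phi$ obtained by restricting scalars. The final remark of [Mc] records two open problems: whether these invariants are finite simultaneously, and whether finiteness of the second passes to the iterates of $\phi$.

**Theorem B.** *For a local endomorphism $\phi$ of a local ring $(R,\mathfrak m,k)$, the following are equivalent.*

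1. *$\operatorname{CI-dim}(\phi^n)$ is finite for some $n\ge1$, or equivalently for all $n\geq1$.*
2. *Some nonzero finite $R$-module has subexponential Betti numbers over $\phi$.*
3. *The André–Quillen homology $\mathrm D_i(R_\phi|R;k)$ vanishes for $i\gg0$.*
4. *$\mathrm D_i(R_\phi|R;k)=0$ for $i\ge3$.*

*These conditions hold if $\operatorname{CI-dim}_R(R_\phi)$ is finite. If $R$ is complete, or $\phi$ is finite, or $K^\phi$ is ghost, they imply that $\operatorname{CI-dim}_R(R_{\phi^n})$ is finite for all $n$.*

Both problems therefore have positive answers in the setting of [Mc], for all endomorphisms of complete rings, and for all finite endomorphisms. We do not know whether the last assertion holds without restriction. The implication (3)⇒(4) is the local form of Quillen's conjecture [Qu, 5.6] for endomorphisms. That conjecture is known for maps of finite flat dimension [Av2] and for retracts [AI], and a recent preprint [Sü] treats positive characteristic.

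The core also identifies the ghost condition. Up to iteration, vanishing of André–Quillen homology in one degree forces vanishing in all higher degrees at once.

**Theorem C.** *A local endomorphism $\phi$ has an $h_2$-vanishing iterate if and only if its core is regular, if and only if $K^{\phi^n}$ is ghost for $n\gg0$.*

Our last result is global. An endomorphism $f$ of a projective variety is *int-amplified* if $f^*L\otimes L^{-1}$ is ample for some ample $L$. This includes the polarized case $f^*L\cong L^{\otimes m}$, $m\ge2$.

**Theorem D.** *Let $f$ be an int-amplified endomorphism of an integral projective scheme $X$ over a field, and let $G$ generate $\operatorname{Perf}X$. Then $f^n_*G$ generates $\mathsf D^b(\operatorname{coh}X)$ as a thick subcategory for all $n\gg0$. In particular, $X$ is regular if and only if $f$ is flat, if and only if $f$ has finite flat dimension.*

The corresponding statement for the Frobenius is the main theorem of [BILMP]. Its proof uses the nilpotence of the Frobenius on Koszul complexes, which has no counterpart for $f$. We use a count of multiplicities instead. Remark 6.5 compares our local methods with earlier ones.

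**Outline.**

- Section 2 collects the homological tools.
- Section 3 constructs the core.
- Section 4 constructs a presentation of $R$ adapted to $\phi$.
- Section 5 proves the structure theorems and Theorem A.
- Section 6 proves Theorems B and C and gives applications.
- Section 7 proves Theorem D.

## 2. Homology over Local Homomorphisms

This section states the results we quote and proves two preliminary lemmas.

**Notation 2.1.** Local rings are commutative and noetherian, and maps between them are local. Let $\varphi\colon S\to T$ be such a map.

- We write $\mathfrak m_S$ for the maximal ideal, $k_S$ for the residue field, and $K^S$ for the Koszul complex on minimal generators of $\mathfrak m_S$.
- The map $\varphi$ is *weakly regular* if it is flat with regular closed fiber. We call it *inert* if it is flat and $\mathfrak m_ST=\mathfrak m_T$.
- A *Cohen factorization* $S\to S'\to\widehat T$ is a weakly regular map to a complete ring followed by a surjection. One always exists, and $S\to S'$ can be taken inert if $\mathfrak m_ST=\mathfrak m_T$ [AFH, 1.1, 1.5].
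- We set $\mathrm D_i(\varphi)=\mathrm D_i(T|S;k_T)$ and $W_i(S)=\mathrm D_i(k_S|S;k_S)$.
- We write $\pi_*(S)$ for the indecomposables of the divided power algebra $\operatorname{Tor}^S(k_S,k_S)$. The *deviation* $\varepsilon_i(S)$ is the rank of $\pi_i(S)$.
- The induced linear map $k_T\otimes_{k_S}W_i(S)\to W_i(T)$ is denoted $W_i(\varphi)$, and likewise for $\pi_i$.

**Remark 2.2.** The following facts are standard; see [An, Av1, AI]. For $i\ge2$, and also for $i=1$ if $\varphi$ is surjective, there is a Jacobi–Zariski exact sequence
$$k_T\otimes W_{i+1}(S)\to W_{i+1}(T)\to \mathrm D_i(\varphi)\to k_T\otimes W_i(S)\to W_i(T).\tag{JZ}$$

If $\varphi$ is surjective with kernel $\mathfrak b$, then $\mathrm D_1(\varphi)=\mathfrak b/\mathfrak m_S\mathfrak b$. The ideal $\mathfrak b$ is generated by a regular sequence if and only if $\mathrm D_2(\varphi)=0$, and then $\mathrm D_{\ge2}(\varphi)=0$.

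The ring $S$ is regular if and only if $W_2(S)=0$. It is a complete intersection if and only if $W_3(S)=0$, and then $W_{\ge3}(S)=0$. A weakly regular map induces bijections on $W_i$ and $\pi_i$ for $i\ge2$. Finally, the Poincaré series of the residue field is
$$P^S_{k_S}(t)=\prod_{i\ge1}\frac{(1+t^{2i-1})^{\varepsilon_{2i-1}(S)}}{(1-t^{2i})^{\varepsilon_{2i}(S)}}.$$

**Remark 2.3.** We use two theorems about a surjection $\varphi\colon S\to T$ with residue field $k$. Let $S[U]$ be a minimal model of $\varphi$, and set $\varepsilon_i(\varphi)=\operatorname{card}U_{i-1}$ for $i\ge2$.

(a) (Levin [Le, 1.1].) Suppose $\pi_*(\varphi)$ is surjective, so that $\operatorname{Tor}^S(k,k)\to\operatorname{Tor}^T(k,k)$ is surjective. Then $\operatorname{Tor}^S(k,T)\to\operatorname{Tor}^S(k,k)$ is injective, and $P^S_k=P^S_T\,P^T_k$.

(b) (Avramov–Iyengar [AI, §§4–6, especially 5.4 and 6.4].) Suppose $\pi_{\ge2}(\varphi)$ is injective, so that $\varphi$ is almost small and hence of finite weak category. If $\limsup_i\varepsilon_i(\varphi)^{1/i}\le1$, or if $\mathrm D_i(\varphi)=0$ for $i\gg0$, then $\ker\varphi$ is generated by a regular sequence.

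**Definition 2.4.** Let $\mathsf D^f_+(T)$ consist of the complexes whose homology is degreewise finite and bounded below. For $M\in\mathsf D^f_+(T)$, set
$$b_i^\varphi(M)=\operatorname{rank}_{k_T}\operatorname{Tor}_i^S(k_S,K^T\otimes_TM),\qquad \operatorname{curv}_\varphi M=\limsup_i b_i^\varphi(M)^{1/i}.$$
The second number is the *curvature* of [AIM, AHIY]. Subexponential growth in Theorem B means curvature at most $1$.

These numbers are unchanged by completion. For $\varphi'\colon T\to T'$ and $M'\in\mathsf D^f_+(T')$, one has by [AHIY, 3.3]
$$\operatorname{curv}_{\varphi'\varphi}(M\otimes^{\mathrm L}_TM')\le\max\{\operatorname{curv}_\varphi M,\ \operatorname{curv}_{\varphi'}M'\}.\tag{2.1}$$

**Definition 2.5** ([AGP, SW]). An $S$-module $M$ has finite CI-dimension if $\operatorname{fd}_C(S'\otimes_SM)<\infty$ for some diagram $S\to S'\leftarrow C$ of local rings in which the first map is flat and the second is a quotient by a regular sequence. The invariant $\operatorname{CI-dim}(\varphi)$ is finite if $\operatorname{CI-dim}_{S'}\widehat T$ is finite for some Cohen factorization $S\to S'\to\widehat T$.

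**Lemma 2.6.** *If $\operatorname{CI-dim}(\varphi)$ or $\operatorname{CI-dim}_S(T)$ is finite, then $\operatorname{curv}_\varphi T\le1$.*

*Proof.* A finite module of finite CI-dimension has polynomially bounded Betti numbers [AGP, 5.6]. Together with (2.1), this settles the first case.

In the second case, choose $S\to S'\leftarrow C$ as in the definition, with $S'=C/(f_1,\dots,f_r)$. Set
$$C_j=C/(f_1,\dots,f_j),\qquad k'=k_{S'},\qquad E=k'\otimes_{k_S}k_T.$$
The ring $E$ need not be noetherian, so we first construct a substitute for length. It is the directed union, along faithfully flat maps, of the noetherian rings $E_\kappa=\kappa\otimes_{k_S}k_T$, where $\kappa\subseteq k'$ is finitely generated over $k_S$. Hence $E$ is coherent. Fix a minimal prime of $E$. By flatness, its contraction $\mathfrak p_\kappa$ to $E_\kappa$ is minimal. A finitely presented $E$-module has the form $V=E\otimes_{E_\kappa}V_\kappa$ with $V_\kappa$ finite, and we put
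$$\lambda(V)=\operatorname{length}(V_\kappa)_{\mathfrak p_\kappa}\big/\operatorname{length}(E_\kappa)_{\mathfrak p_\kappa}.$$
Flat local base change multiplies all lengths by the same factor. So $\lambda$ is well defined, nonnegative, and additive on exact sequences.

Now let $V^j_i=\operatorname{Tor}^{C_j}_i(k',S'\otimes_SK^T)$. These are $S'\otimes_ST$-modules killed by $\mathfrak m_{S'}$ and $\mathfrak m_T$, so they are $E$-modules. The module $V^r_i$ is free of rank $b^\varphi_i(T)$, and $V^0_i=0$ for $i\gg0$. Change of rings gives $E$-linear exact sequences
$$\cdots\to V^j_{i+1}\to V^j_{i-1}\to V^{j-1}_i\to V^j_i\to V^j_{i-2}\to\cdots.$$
By descending induction on $j$, every $V_i^j$ is finitely presented. Moreover $\lambda(V_i^j)\le\lambda(V_{i-2}^j)+\lambda(V_i^{j-1})$. By ascending induction on $j$, the numbers $b_i^\varphi(T)=\lambda(V_i^r)$ are polynomially bounded. ∎

**Lemma 2.7.** *For every local ring $(S,\mathfrak m,k)$ there is an $N\ge2$ such that $W_i(S)\to W_i(S/\mathfrak m^N)$ is injective for all $i\ge2$.*

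*Proof.* Let $K$ be the simplicial Koszul complex on generators of $\mathfrak m$. Its homotopy groups $\mathrm H_j(K)$ are finite $k$-vector spaces, almost all zero, and $\mathrm H_0(K)=k$.

Consider an $S$-algebra map from $S/\mathfrak m^N$ to the Postnikov truncation $\tau_{\le j-1}K$. The obstruction to lifting it to $\tau_{\le j}K$ lies in $\mathrm D^{j+1}(S/\mathfrak m^N|S;\mathrm H_j(K))$. The colimit of these groups over $N$ is zero, by the Artin–Rees theorem for André–Quillen homology ([An, X.12], [Qu, 6.15]). Start with $S/\mathfrak m=\tau_{\le0}K$ and increase $N$ finitely many times. This gives a map $S/\mathfrak m^N\to K$ in the homotopy category of simplicial $S$-algebras.

Thus $W_i(S)\to\mathrm D_i(k|K;k)$ factors through $W_i(S/\mathfrak m^N)$. It is injective for $i\ge2$, because $\mathrm D_i(K|S;k)=0$ for $i\ne1$. ∎

## 3. The Core of an Endomorphism

In this section we invert an endomorphism, and then show that the resulting ring is a retract of the original one up to inert extensions.

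**Notation 3.1.** Let $\theta$ be an endomorphism of a local ring $(S,\mathfrak m,k)$. We will twice use the following fact. If a ring $B$ has a maximal ideal $\mathfrak M$ with $\mathfrak M/\mathfrak M^2$ of finite rank, then $\varprojlim B/\mathfrak M^N$ is a complete noetherian local ring. Its quotient by the $N$th power of its maximal ideal is $B/\mathfrak M^N$.

**Construction 3.2.** Let $S_\infty=\operatorname{colim}(S\xrightarrow\theta S\xrightarrow\theta\cdots)$, with structure maps $\iota_0,\iota_1,\dots$ and maximal ideal $\mathfrak M$. The map $\theta$ induces an automorphism $\alpha$ of $S_\infty$, and $\iota_n=\alpha^{-n}\iota_0$.

The space $\mathfrak M/\mathfrak M^2$ is the increasing union of the spans of the sets $\iota_n(\mathfrak m)$, which have rank at most $\operatorname{edim}S$. It therefore equals one of them. Applying a power of $\alpha$ shows that it is spanned by $\iota_0(\mathfrak m)$.

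The *core* of $\theta$ is the complete local ring $A=\varprojlim S_\infty/\mathfrak M^N$. It carries the automorphism $\alpha$ and a map $\rho\colon S\to A$ induced by $\iota_0$. These satisfy
$$\rho\theta=\alpha\rho,\qquad \rho(\mathfrak m)A=\mathfrak m_A,\qquad A/\mathfrak m_A^N=\operatorname{colim}_\theta S/\mathfrak m^N.$$

**Construction 3.3.** Fix a nonprincipal ultrafilter on $\mathbb N$, and let $S^\natural$ be the $\mathfrak m$-adic completion of the ultrapower of $S$. This is the *catapower* of Schoutens [Sc]. It is a complete local ring. The ultrapower is flat over $S$, so the diagonal map $\delta_S\colon S\to S^\natural$ is inert by the local flatness criterion. For an ideal $J$ one has $(S/J)^\natural=S^\natural/JS^\natural$.

A sequence of local maps $\varphi_n\colon S\to T$ induces a map $[\varphi_n]\colon S^\natural\to T^\natural$. For a constant sequence we write $\varphi^\natural$.

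**Lemma 3.4.** *There is a local map $s\colon A\to S^\natural$, natural in $(S,\theta)$, such that $\theta^\natural s=s\alpha$ and $\rho^\natural s\colon A\to A^\natural$ is inert.*

*Proof.* Send $\iota_m(x)$ to the class of the sequence $(\theta^{n-m}(x))_{n\ge m}$. This is a well-defined ring map from $S_\infty$ to the ultrapower, and it preserves maximal ideals. Let $s$ be its completion. The identities $\theta^\natural s=s\alpha$ and $[\alpha^{-n}\rho]\,s=\delta_A$ hold on each $\iota_m(x)$, and hence everywhere by continuity. So $\rho^\natural s=[\alpha^n]\,\delta_A$, which is an inert map followed by an automorphism. ∎

**Lemma 3.5.** *If $s$ is weakly regular, then $\theta$ has finite flat dimension.*

*Proof.* Let $M$ be $S^\natural$, viewed as a module over itself through $\theta^\natural$. It is flat over $A$, because $\theta^\natural s=s\alpha$. With $F=S^\natural/\mathfrak m_AS^\natural$ we get
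$$\operatorname{Tor}^{S^\natural}_i(F,M)=\operatorname{Tor}^A_i(k_A,M)=0\quad\text{for }i>0.$$
The residue field of $S^\natural$ has a finite free resolution over the regular ring $F$. Hence
$$\operatorname{Tor}_i^S(k,S_\theta)\otimes_SS^\natural\cong\operatorname{Tor}^{S^\natural}_i(k_{S^\natural},M)=0\quad\text{for }i\gg0.$$
The flat dimension of a local map is detected by Tor with the residue field. ∎

**Lemma 3.6.** *Suppose $S$ is complete and $\theta$ is bijective on $k$. Then $\theta$ is an automorphism of $S_0=\bigcap_n\theta^n(S)$, and $\rho$ maps $S_0$ isomorphically onto $A$.*

*Proof.* We follow the proof of Fitting's lemma. Fix $N$. The rings $B_n=\theta^n(S/\mathfrak m^N)$ form a decreasing chain of artinian local subrings of $S/\mathfrak m^N$, each surjecting onto $k$. Comparing lengths shows that the chain stabilizes. On its stable value $\theta$ is surjective, hence bijective. The stable value therefore maps isomorphically onto $A/\mathfrak m_A^N$.

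The inverse limit over $N$ of the stable values is a subring of $S$ that maps isomorphically onto $A$. It contains $S_0$. It is contained in $S_0$ because $\theta$ is bijective on it. ∎

**Example 3.7.** The core of an automorphism is $\widehat S$, and the core of the Frobenius is the perfect closure of $k$. In general the core is a field if and only if $\theta^n(\mathfrak m)\subseteq\mathfrak m^2$ for some $n$, that is, if and only if $\theta$ is contracting.

## 4. Stable Cohen Presentations

We now separate the equations of a ring that persist under an endomorphism from those that it contracts.

**Construction 4.1.** Let $\phi$ be an endomorphism of a complete local ring $(R,\mathfrak m,k)$, with core $\rho\colon R\to A$. Set $p=\operatorname{char}k$. Let $\Lambda$ be $k$ if $p=0$, and a Cohen ring of $k$ otherwise. Write
$$R=P/I,\qquad P=\Lambda[[y_1,\dots,y_e]],$$
where the $y_i$ map to a basis of $\mathfrak m/(\mathfrak m^2+pR)$. Since $P$ is formally smooth over $\mathbb Z$ for the $\mathfrak m_P$-adic topology, $\phi$ lifts to an endomorphism $\psi$ of $P$. The ideals $I_n=\psi^n(I)P$ decrease. Define
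$$J=\bigcap_nI_n,\qquad Q=P/J,\qquad \mathfrak a=I/J.$$
Since $\psi(J)\subseteq J$, the map $\psi$ induces an endomorphism $\theta$ of $Q$. We call the surjection $q\colon Q\to R$ a *stable presentation* for $\phi$. Replacing $\psi$ by $\psi^n$ shows that it is also one for each $\phi^n$.

**Theorem 4.2.** *A stable presentation has the following properties.*

(a) *One has $\mathfrak a\subseteq\mathfrak m_Q^2$. For each $N$, one has $\theta^n(\mathfrak a)\subseteq\mathfrak m_Q^N$ for $n\gg0$. Hence $q$ identifies the core of $\theta$ with $A$.*

(b) *The map $s_Q\colon A\to Q^\natural$ is weakly regular, and $\theta$ has finite flat dimension.*

(c) *The maps $W_i(\rho q)$, $\pi_i(\rho q)$ and $W_i(\theta)$ are bijective for $i\ge2$.*

*Proof.* (a) By Chevalley's lemma, for each $N$ we have
$$I_n\subseteq J+\mathfrak m_P^N\quad\text{for }n\gg0.\tag{4.1}$$
This is the second assertion. It gives $\operatorname{colim}Q/\mathfrak m_Q^N=\operatorname{colim}R/\mathfrak m^N$, which is the third.

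By construction $I\subseteq\mathfrak m_P^2+pP$. If $I\not\subseteq\mathfrak m_P^2$, then $p\in I+\mathfrak m_P^2$. Applying $\psi^n$ and (4.1) gives $p\in J+\mathfrak m_P^2$. In either case $I\subseteq J+\mathfrak m_P^2$.

(b) By (4.1), for each $N$ and large $n$ we have
$$J\subseteq I_{n+1}=\psi(I_n)P\subseteq\psi(J)P+\mathfrak m_P^N.$$
Krull's intersection theorem gives $J=\psi(J)P$, and therefore
$$\psi^n(J)P=J\quad\text{for all }n.\tag{4.2}$$

Let $\rho_P\colon P\to B$ be the core of $\psi$, and let $\boldsymbol t$ minimally generate $\mathfrak m_B$. As $\rho_P^\natural s_P$ is inert, the elements $s_P(\boldsymbol t)$ are linearly independent modulo the square of the maximal ideal. They are thus part of a regular system of parameters of the regular ring $P^\natural$. A homogeneous relation among the initial forms of $\boldsymbol t$ would give one among those of $s_P(\boldsymbol t)$, so $B$ is regular. The Koszul complex on $\boldsymbol t$ then resolves $k_B$, and it remains acyclic over $P^\natural$. Hence $s_P$ is flat. Its closed fiber $P^\natural/(s_P(\boldsymbol t))$ is regular.

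By (4.2), the sets $\iota_n(J)$ all generate the same ideal of $P_\infty$, so $A=B/\rho_P(J)B$. Also, if $g_1,\dots,g_r$ generate $J$, then so do $\psi^n(g_1),\dots,\psi^n(g_r)$ for every $n$. The elements $s_P\rho_P(g_j)=[\psi^n(g_j)]$ therefore generate $JP^\natural$. We conclude that
$$Q^\natural=A\otimes_BP^\natural.$$
Thus $s_Q$ is a base change of $s_P$ with the same closed fiber, so it is weakly regular. Now apply Lemma 3.5.

(c) Both $s_Q$ and $(\rho q)^\natural s_Q$ are weakly regular. So $(\rho q)^\natural$ is bijective on $W_i$ and $\pi_i$ for $i\ge2$. The same holds for $\rho q$, since $(\rho q)^\natural\delta_Q=\delta_A\rho q$. For $\theta$, use $\rho q\theta=\alpha\rho q$. ∎

Fix a Cohen factorization $Q\to Q'\to A$ of $\rho q$ with $Q\to Q'$ inert. Write $l=k_A$, and set
$$d_i=\varepsilon_i(R)-\varepsilon_i(A),\qquad\beta_i=\operatorname{rank}_l\operatorname{Tor}^R_i(k,A).$$

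**Lemma 4.3.** *The following hold.*

(a) *The kernel of $Q'\to A$ is generated by a regular sequence that extends to a minimal generating set of $\mathfrak m_{Q'}$.*

(b) *The map $\operatorname{Tor}^R(k,A)\to\operatorname{Tor}^R(k,l)$ is injective. One has $\beta_i\ge d_i\ge0$ for $i\geq1$. If $d_2>0$, then $\beta_{2i}>0$ for all $i\ge0$.*

(c) *The map $\pi_{\ge2}(q)$ is injective, and $\varepsilon_i(q)=d_i$ for $i\ge2$. In particular, $\mathfrak a$ is minimally generated by $d_2$ elements.*

*Proof.* (a) Let $\mathfrak b$ be the kernel. By Theorem 4.2(c), the map $Q'\to A$ is bijective on $W_2$ and $W_3$. So (JZ) shows that $\mathrm D_2(A|Q';l)=0$ and that $\mathfrak b/\mathfrak m_{Q'}\mathfrak b\to\mathfrak m_{Q'}/\mathfrak m_{Q'}^2$ is injective.

(b) Put $R'=Q'/\mathfrak aQ'$. Then $R\to R'$ is inert, so $\operatorname{Tor}^R(k,-)=\operatorname{Tor}^{R'}(l,-)$ on $R'$-modules. The surjection $R'\to A$ is surjective on $\pi_1$, and on $\pi_{\ge2}$ by Theorem 4.2(c). Hence $d_i\ge0$. Remark 2.3(a) gives the injectivity, as well as
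$$\sum_i\beta_it^i=\frac{P^R_k(t)}{P^A_l(t)}=\prod_{i\ge1}\frac{(1+t^{2i-1})^{d_{2i-1}}}{(1-t^{2i})^{d_{2i}}}.$$
The inequalities follow by expanding the product.

(c) Injectivity follows from Theorem 4.2(c). Choose a regular local ring $P_0$ and a surjection $P_0\to Q$ with kernel in $\mathfrak m_{P_0}^2$. By Theorem 4.2(a), the kernel of $P_0\to R$ also lies in $\mathfrak m_{P_0}^2$. Lift $q$ to a map $P_0[X]\to P_0[Y]$ of minimal models.

By [AI, 3.4], the induced map on indecomposables in degree $i-1$ is identified with $\pi_i(q)$ for $i\ge2$. It is injective, so after a change of variables $Y=X\sqcup U$. Then $Q[U]=Q\otimes_{P_0[X]}P_0[Y]$ is a minimal model of $q$, and
$$\operatorname{card}U_{i-1}=\varepsilon_i(R)-\varepsilon_i(Q)=d_i.\qquad∎$$

## 5. A Kunz Theorem for Arbitrary Endomorphisms

Let $\phi$ be any endomorphism of a local ring $(R,\mathfrak m,k)$, and let $A$ be its core. Fix a stable presentation $\widehat R=Q/\mathfrak a$, with the notation of Section 4. By Theorem 4.2,
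$$A\to Q^\natural\to R^\natural$$
is a Cohen factorization of the canonical map $s\colon A\to R^\natural$. The main results of the paper are the following.

**Theorem 5.1.** *The following are equivalent.*

1. *$\phi$ has finite flat dimension.*
2. *Some nonzero finite $R$-module has finite flat or finite injective dimension when restricted along $\phi$.*
3. *$\mathfrak a=0$.*
4. *$s\colon A\to R^\natural$ is flat with regular closed fiber.*

**Theorem 5.2.** *The following are equivalent.*

1. *$\mathfrak a$ is generated by a regular sequence, that is, $s$ is a complete intersection map.*
2. *$\operatorname{CI-dim}(\phi)$ is finite.*
3. *$\operatorname{curv}_\phi M\le1$ for some nonzero finite $R$-module $M$.*
4. *$\mathrm D_i(\phi)=0$ for $i\ge3$.*
5. *$\mathrm D_i(\phi)=0$ for $i\gg0$.*

The proofs have two stages. Lemma 4.3 bounds the deviations of $q$ by the Betti numbers $\beta_i$ of the core. The next proposition bounds the growth of the $\beta_i$ by the curvature of an arbitrary complex over $\phi$.

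**Proposition 5.3.** *Every nonzero $M\in\mathsf D^f_+(R)$ satisfies $\operatorname{curv}_\phi M\ge\limsup_i\beta_i^{1/i}$.*

*Proof.* We may assume $R$ is complete. It suffices to find one $n$ such that
$$b_i^{\phi^n}(M')\ge\beta_i\quad\text{for all }i\text{ and all }M'\in\mathsf D^f_+(R)\text{ with }\inf\mathrm H(M')=0.\tag{5.1}$$
Indeed, let $M'$ be a suitable shift of the $n$-fold tensor product $M\otimes^{\mathrm L}_RM_\phi\otimes^{\mathrm L}_R\cdots\otimes^{\mathrm L}_RM_\phi$. It is nonzero by Nakayama's lemma, and $\operatorname{curv}_{\phi^n}M'\le\operatorname{curv}_\phi M$ by (2.1).

*Step 1: factoring an iterate through $Q$.* By Lemma 4.3(a), there is a $Q'$-linear quasi-isomorphism $Q'\otimes_QK^Q\cong K^{Q'}\to K^A$ extending $Q'\to A$. Since $\mathfrak a\subseteq\mathfrak m_Q^2$, we have $K^R=R\otimes_QK^Q$. So the map $K^Q\to K^A$ factors through $K^R$.

For a local ring $S$, let $\overline K^S$ be the quotient of $K^S$ by the subcomplex with terms $\mathfrak m_S^{N-j}K_j^S$. By a theorem of Serre [Av1, 4.1.6(3)], the map $K^S\to\overline K^S$ is a quasi-isomorphism for $N\gg0$. Fix one $N$ that works for $Q$, $R$ and $A$. We obtain maps
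$$\overline K^Q\to\overline K^R\to\overline K^A$$
of complexes of $Q/\mathfrak m_Q^N$-modules, and $Q'\otimes_Q\overline K^Q\to\overline K^A$ is a quasi-isomorphism.

Choose $n$ with $\theta^n(\mathfrak a)\subseteq\mathfrak m_Q^N$. Then $\theta^n$ induces a ring map $\gamma\colon R\to Q/\mathfrak m_Q^N$. For a complex $C$ of $Q/\mathfrak m_Q^N$-modules, set
$$\mathrm T_i(C)=\operatorname{Tor}_i^R(k,C_\gamma).$$
On $\overline K^R$ and $k$, the action through $\gamma$ is the action through $\phi^n$. On $\overline K^A$ and $l$, it is the action through $\alpha^n\rho$.

*Step 2: comparing ranks.* Consider the commutative diagram
$$\begin{array}{ccccc}\mathrm T_i(\overline K^Q)&\longrightarrow&\mathrm T_i(\overline K^R)&\longrightarrow&\mathrm T_i(\overline K^A)\\ &&\downarrow{\scriptstyle u}&&\downarrow{\scriptstyle v}\\ &&\mathrm T_i(k)&\longrightarrow&\mathrm T_i(l).\end{array}$$
Flatness of $Q'$ gives $\mathrm T_i(\overline K^A)\cong Q'\otimes_Q\mathrm T_i(\overline K^Q)$. Hence the image of $\mathrm T_i(\overline K^R)$ generates $\mathrm T_i(\overline K^A)$ over $A$, and so $\operatorname{rank}_ku\ge\operatorname{rank}_lv$.

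The map $A\to l$ factors through $\overline K^A$, and $\alpha^n$ is an automorphism. So Lemma 4.3(b) gives $\operatorname{rank}_lv\ge\beta_i$.

Finally, let $F$ be the minimal free resolution of a complex $M'$ as in (5.1). A basis element of $F_0$ gives chain maps $R\to F\to k$ whose composite is the canonical surjection. Therefore the augmentation $K^R\to k$ factors through $K^R\otimes_RF$. This yields $b_i^{\phi^n}(M')\ge\operatorname{rank}_ku\ge\beta_i$. ∎

*Proof of Theorem 5.1.* The implication (1)⇒(2) is clear, (3)⇒(4) is Theorem 4.2(b), and (4)⇒(1) is Lemma 3.5.

Assume (2) holds for $M$. In the flat case $\operatorname{curv}_\phi M=0$. In the injective case, the Matlis dual of $K^R\otimes_RM$ lies in $\mathsf D^f_+(R)$ and has curvature $0$ over $\phi$ [AHIY, 3.2]. In both cases Proposition 5.3 shows that the integers $\beta_i$ vanish for $i\gg0$. By Lemma 4.3, $d_2=0$ and $\mathfrak a=0$. ∎

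*Proof of Theorem 5.2.* All five conditions may be checked after completion, so assume $R$ is complete. (For (3), the argument below shows that one can always take $M=R$.)

(1)⇒(2). Let $Q\to T\to Q$ be a Cohen factorization of $\theta$. Then $R\to T/\mathfrak aT\to R$ is a Cohen factorization of $\phi$, and $\mathfrak aT$ is generated by a regular sequence. Since $\theta$ has finite flat dimension, $\operatorname{pd}_TQ$ is finite [AFH, 3.2]. So is $\operatorname{pd}_QR$, and hence so is $\operatorname{pd}_TR$. Thus $\operatorname{CI-dim}_{T/\mathfrak aT}R$ is finite.

(2)⇒(3). This is Lemma 2.6.

(3)⇒(1). Lemma 4.3 and Proposition 5.3 give $\limsup_i\varepsilon_i(q)^{1/i}\le1$. Apply Remark 2.3(b).

(1)⇒(4). By (JZ), $W_i(q)$ is bijective for $i\ge3$. So is $W_i(\theta)$, and $\phi q=q\theta$. Hence $W_i(\phi)$ is bijective for $i\ge3$, and (JZ) gives (4).

(4)⇒(5) is clear.

(5)⇒(1). Fix $i\gg0$. By (JZ), $W_i(\phi)$ is injective, and hence so is every $W_i(\phi^n)$. Take $N$ as in Lemma 2.7. For every $n$, a basis of $W_i(R)$ remains linearly independent under the map induced by $R\xrightarrow{\phi^n}R\to R/\mathfrak m^N$. André–Quillen homology commutes with filtered colimits, so the basis remains independent in
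$$\operatorname{colim}_\phi W_i(R/\mathfrak m^N)=W_i(A/\mathfrak m_A^N).$$
Thus $W_i(\rho)$ is injective. As $W_i(\rho q)$ is bijective, so is $W_i(q)$. Then (JZ) gives $\mathrm D_i(q)=0$ for $i\gg0$, and Remark 2.3(b) applies. ∎

*Proof of Theorem A.* Lemma 3.6 gives the assertions on $R_0$. It also shows that $q$ and $\rho$ restrict to isomorphisms $Q_0\cong R_0\cong A$. The map $Q\to A$ is surjective, so we may take $Q'=Q$. By Lemma 4.3(a), its kernel is generated by a regular sequence $x_1,\dots,x_c$. The map $Q_0[[X_1,\dots,X_c]]\to Q$ sending $X_i$ to $x_i$ is bijective on the graded rings associated with these sequences. Hence
$$Q\cong R_0[[x_1,\dots,x_c]].$$
The two "only if" statements now follow from Theorems 5.1 and 5.2.

Conversely, suppose $R$ is a power series ring over $R_0$. Then $\varepsilon_2(R)=\varepsilon_2(A)$, so $\mathfrak a=0$ by Lemma 4.3(c), and Theorem 5.1 applies. If $R$ has the form in (2), then $R_0\to R$ is a complete intersection map. This property is visible in every Cohen factorization [AI, 2.8], in particular in $R_0\to Q\to R$. So Theorem 5.2 applies. ∎

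**Example 5.4.** Let $R=k[[u,v,x]]/(u^2,uv,v^2,x^3)$, and let $\phi$ fix $k$, $u$, $v$ and send $x$ to $ux+x^2$. The core is $A=k[u,v]/(u,v)^2$, and one can take $Q=A[[x]]$ and $\mathfrak a=(x^3)$. So every iterate of $\phi$ has finite CI-dimension and infinite flat dimension, although $R$ is not a complete intersection.

## 6. Applications to Singularities

We keep the notation of Section 5, and begin by locating ghost maps within this structure theory.

**Remark 6.1.** Let $P_0\to\widehat R$ be a minimal regular presentation. In [Mc], the simplicial Koszul complex is regarded as the augmented $k$-algebra $k\otimes^{\mathrm L}_{P_0}\widehat R$. Its André–Quillen homology is $\mathrm D_i(\widehat R|P_0;k)$. This vanishes for $i=0$ and is $W_{i+1}(R)$ for $i\ge1$. So "$K^\phi$ is ghost" means that $W_i(\phi)=0$ for all $i\ge2$. The $h_2$-vanishing property of [Ma] means that $W_2(\phi)=0$.

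The next result contains Theorem C.

**Theorem 6.2.** *The following are equivalent.*

1. *$W_2(\phi^n)=0$ for some $n$.*
2. *The core $A$ is regular.*
3. *$Q$ is regular.*
4. *$K^{\phi^n}$ is ghost for all $n\gg0$.*

*Proof.* We may assume $R$ is complete. By Theorem 4.2(c), conditions (2) and (3) are equivalent, and $W_2(\rho)$ is surjective. Since $\rho\phi^n=\alpha^n\rho$, condition (1) forces $W_2(A)=0$, which is (2). Clearly (4) implies (1).

Assume (3), and take $N$ as in Lemma 2.7 for $R$. Let $\mathfrak c$ be generated by the $(N+1)$st powers of a regular system of parameters of $Q$. For $n\gg0$ we have $\theta^n(\mathfrak a)\subseteq\mathfrak c$. Then the composite $R\xrightarrow{\phi^n}R\to R/\mathfrak m^N$ factors as
$$R\to Q/\mathfrak c\to Q/\mathfrak m_Q^N\to R/\mathfrak m^N.$$
The middle map is zero on $W_{\ge3}$, because $Q/\mathfrak c$ is a complete intersection. On $W_2$ it is the map $\mathfrak c/\mathfrak m_Q\mathfrak c\to\mathfrak m_Q^N/\mathfrak m_Q^{N+1}$, which is also zero. By the choice of $N$, we get $W_i(\phi^n)=0$ for all $i\ge2$. ∎

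By McCormick's ghost lemma [Mc], these conditions imply that $K^{\phi^n}$ is even nullhomotopic for $n\gg0$.

*Proof of Theorem B.* The same $Q$ is a stable presentation for every iterate of $\phi$, so the equivalences follow from Theorem 5.2. By Lemma 2.6, they hold when $\operatorname{CI-dim}_R(R_\phi)$ is finite.

Now assume they hold, so that $\mathfrak a$ is generated by a regular sequence. The map $\widehat\phi^{\,n}q=q\theta^n$ has finite flat dimension. If $R$ is complete or $\phi$ is finite, then $\widehat R\otimes_RR_{\phi^n}\cong\widehat R_{\phi^n}$. The diagram $R\to\widehat R\leftarrow Q$ then shows that $\operatorname{CI-dim}_R(R_{\phi^n})$ is finite. If $K^\phi$ is ghost, then $Q$ is regular by Theorem 6.2, and the same diagram works for every $R$-module. ∎

In particular, if $K^\phi$ is ghost and $\operatorname{CI-dim}_R(R_\phi)$ is finite, then $R$ is a complete intersection. So the criterion of [Mc] holds without passing to an iterate.

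**Corollary 6.3.** *Let $R$ be a complete local ring that is singular, but regular on its punctured spectrum. If $\phi$ has finite flat dimension and is bijective on the residue field, then $\phi$ is an automorphism.*

*Proof.* Write $R=R_0[[x_1,\dots,x_c]]$ by Theorem A. The ring $R_0$ is singular, so $R$ is singular at the prime $\mathfrak m_{R_0}R$. This prime must be maximal, so $c=0$. ∎

**Corollary 6.4.** *Let $R$ and $S$ be complete local $k$-algebras with residue field $k$. Suppose there are local $k$-algebra maps $u\colon R\to S$ and $v\colon S\to R$ of finite flat dimension. Then one of $R$ and $S$ is isomorphic to a power series ring over the other. If $u$ and $v$ are flat, then $R\cong S$.*

*Proof.* Apply Theorem A to $vu$ and $uv$, so that $R$ and $S$ are power series rings over $R_0$ and $S_0$. We have $u(R_0)\subseteq S_0$ and $v(S_0)\subseteq R_0$, and both composites are automorphisms of these subrings. Hence $R_0\cong S_0$. If $u$ and $v$ are flat, then $\dim R=\dim S$. ∎

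**Remark 6.5.** When $A$ is a field, Theorems 5.1 and 5.2 recover the criteria of [AHIY] for modules. The use of Serre's truncation in Proposition 5.3 comes from [AIM], and the tensor power argument comes from [AHIY]. In those papers a high iterate factors through the residue field on the Koszul complex. Here it factors through $Q$.

For an idempotent endomorphism, the equivalence of (1), (4) and (5) in Theorem 5.2 is essentially the theorem of [AI] on retracts, and our proof relies on that paper through Remark 2.3(b). The ring $S_\infty$ is the inversive closure of difference algebra. The map $s$ completes the usual embedding of a direct limit in an ultraproduct. Lifts of endomorphisms to regular presentations appear in [MMS] and [Mc].

## 7. Endomorphisms of Projective Varieties

This section proves Theorem D. The points of $X$ need not be periodic, so we work with the fibers of $f^n$ in place of local endomorphisms.

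**Notation 7.1.** Let $X$ be an integral projective scheme of dimension $d$ over a field, with a very ample line bundle $L$. We assume $d\ge1$, as Theorem D is trivial otherwise. Let $g\colon X\to X$ be a finite surjective morphism over the ground field.

**Construction 7.2.** By Iyengar and Takahashi [IT, Theorem 5.4], an affine domain of dimension $d$ has a nonzero element that annihilates $\operatorname{Ext}^{2d+1}(M,M')$ for all finite modules $M$ and $M'$. This property of an element localizes.

Choose such elements $a_j$ on a finite cover of $X$ by nonempty affine opens. Let $\mathcal J\ne0$ be the ideal of the scheme-theoretic image of $\coprod_jV(a_j)\to X$. For some $a>0$, the sheaf $\mathcal J\otimes L^{\otimes a}$ has a nonzero section. Let $Y$ be the corresponding divisor in $|L^{\otimes a}|$. At every point $y$, a local equation of $Y$ annihilates $\operatorname{Ext}^{2d+1}_{\mathcal O_y}(-,-)$ on finite modules.

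**Lemma 7.3.** *Let $x\in X$. If the scheme-theoretic fiber $g^{-1}(x)$ is not contained in $Y$, then the residue field $\kappa(x)$ lies in the thick subcategory of $\mathsf D(\mathcal O_x)$ generated by $(g_*\mathcal O_X)_x$.*

*Proof.* On the semilocal ring $B=(g_*\mathcal O_X)_x$, the divisor $Y$ has a single equation $\sigma$. Put $M=B/\mathfrak m_xB$. The hypothesis says that $\sigma M\neq0$.

Truncating a free resolution of $M$ over $B$ gives a triangle
$$F\to M\to\Sigma^{2d+1}\Omega^{2d+1}M\to$$
with $F$ perfect over $B$. Since $\sigma$ annihilates the second map, multiplication by $\sigma$ on $M$ factors through $F$. Over $\mathcal O_x$, this multiplication is a nonzero endomorphism of a $\kappa(x)$-vector space, so the identity of $\kappa(x)$ factors through it. Hence $\kappa(x)$ is a retract of $F$ in $\mathsf D(\mathcal O_x)$. ∎

**Lemma 7.4.** *If some scheme-theoretic fiber $g^{-1}(x)$ is contained in $Y$, then $\deg g\le Y\cdot(g^*L)^{d-1}$.*

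*Proof.* Extend the ground field to an algebraic closure of $\kappa(x)$, so that $x$ becomes a rational point. The scheme $X$ remains equidimensional, and $g_*\mathcal O_X$ remains free of rank $\deg g$ at its generic points.

Choose $d-1$ hyperplanes through $x$ whose intersection meets $g(Y)$ in a finite set. Their pullbacks meet $Y$ in a finite set. The number $Y\cdot(g^*L)^{d-1}$ is the sum, over the points $y$ of this set, of the multiplicities $e(\mathfrak q_y)$. Here $\mathfrak q_y$ is the parameter ideal generated by the $d$ local equations.

If $g(y)=x$, the hypothesis gives $\mathfrak q_y\subseteq\mathfrak m_x\mathcal O_y$. Using the associativity formula for multiplicities, we obtain
$$Y\cdot(g^*L)^{d-1}\ \ge\sum_{g(y)=x}e(\mathfrak m_x\mathcal O_y)=e\big(\mathfrak m_x;(g_*\mathcal O_X)_x\big)=\deg g\cdot e(\mathcal O_x)\ge\deg g.\qquad∎$$

*Proof of Theorem D.* Replacing $L$ by a power, we may assume that $L$ is very ample and $f^*L\otimes L^{-1}$ is ample. Since $f^*L$ is ample, $f$ is finite, and hence surjective.

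In additive notation, choose a rational number $c>1$ such that $f^*L-cL$ is ample. Put $g=f^n$. By induction on $n$, the class $g^*L-c^nL$ is nef. Hence
$$Y\cdot(g^*L)^{d-1}=aL\cdot(g^*L)^{d-1}\le ac^{-n}(g^*L)^d=ac^{-n}(L^d)\deg g.$$

Suppose $c^n>a(L^d)$. By Lemma 7.4, no fiber of $g$ is contained in $Y$. By Lemma 7.3, $(g_*\mathcal O_X)_x$ finitely builds $\kappa(x)$ for every $x\in X$. The local-to-global principle [BILMP, Corollary 1.10] says that in this situation the complexes
$$E\otimes^{\mathrm L}g_*\mathcal O_X\simeq g_*\mathrm Lg^*E,\qquad E\in\operatorname{Perf}X,$$
generate $\mathsf D^b(\operatorname{coh}X)$. Each $\mathrm Lg^*E$ is finitely built from $G$. So $g_*G$ is a generator.

If $f$ has finite flat dimension, then $g_*G$ is perfect. Every coherent sheaf is then perfect, so $X$ is regular. If $X$ is regular, then $f$ is flat, being a finite surjection between regular varieties. ∎
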